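\documentclass[11pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\newcommand{\perf}{{\rm perf}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BW}{\mathbb{W}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CI}{\mathcal{I}}
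\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\isoto}{\xrightarrow{\;\sim\;}}

\begin{document}

\title{Newton Polygons of Isocrystals on Perfect Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the converse of Grothendieck's specialization theorem over the
perfection of a smooth projective curve over an algebraically closed field.
Every assignment of Newton polygons to the points of the curve which is allowed
by that theorem comes from an $F$-isocrystal. This holds in every genus, in
mixed and in equal characteristic, and with $G$-structure. In particular the
constancy theorems for convergent $F$-isocrystals on the projective line and on
elliptic curves become false after perfection. We also prove that a generically
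ordinary truncated Barsotti-Tate group on a perfect projective curve is the
truncation of a $p$-divisible group, and that finitely many truncated
Barsotti-Tate groups of the same level, height and dimension are always fibers
of one family over the usual projective line.
\end{abstract}

\tableofcontents

\subsection*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In a letter to Barsotti, Grothendieck~\cite{Gro} observed that the Newton
polygon of an $F$-crystal rises under specialization and keeps its endpoints.
He asked for a converse. The specialization theorem was proved by
Katz~\cite{Ka79} and extended to isocrystals with $G$-structure by Rapoport and
Richartz~\cite{RR}. Local converses, in which the base is a germ, are due to
Oort~\cite{Oo00,Oo01} for $p$-divisible groups, and to Viehmann~\cite{Vi} and
He~\cite{He16} for loop groups.

Over a complete base there are further restrictions. A convergent
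$F$-isocrystal on $\BP^1$ is constant; see \cite[\S1.1]{Ts}. On an abelian
variety its Newton polygon is constant, by Tsuzuki~\cite{Ts} over finite fields
and by D'Addezio~\cite{DA} over perfect fields. On a projective curve over a
given finite field, Tsuzuki bounds the number of points at which the polygon
jumps in terms of the genus and the rank. He poses the problem of classifying
the varieties on which all $F$-isocrystals have constant Newton polygon
\cite[Problem 1.2]{Ts}.

These results concern isocrystals with a connection. In the theory of the Witt
vector affine Grassmannian and of local shtukas \cite{Zhu,BS,SW} the base is a
perfect scheme, and an isocrystal is just a module with a Frobenius. The
perfection $X^\perf$ of a variety $X$ has the same points and the same \'etale
coverings as $X$, and pullback by Frobenius does not change an $F$-isocrystal.
So one may ask which of the restrictions on complete families persist over
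$X^\perf$. We have not seen this form of the problems of Grothendieck and
Tsuzuki stated in print. In this article we solve it for curves: no restriction
persists except the specialization theorem itself.

Let $E$ be a non-archimedean local field with uniformizer $\pi$ and residue
field $\BF_q$, and let $k\supset\BF_q$ be algebraically closed. Let $\BW$ be
the functor of ramified Witt vectors of $E$ and let $\sigma$ be its Frobenius.

\bigskip\noindent
{\bf Definition.} A \emph{local shtuka} over a perfect $k$-scheme $S$ is a
finite locally free $\BW(\CO_S)$-module $M$ with an isomorphism
$F:\sigma^*M[\frac1\pi]\isoto M[\frac1\pi]$.

\bigskip
For $E=\BQ_p$ this is an $F$-isocrystal on $S$ together with a lattice. There
is a variant for a parahoric model $\CG$ of a tamely ramified connected
reductive group $G$ over $E$, in which Newton polygons are replaced by elements
of Kottwitz's ordered set $B(G)$. Now let $X$ be a smooth connected projective
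curve over $k$ and let $x_1,\ldots,x_s$ be distinct closed points of $X$. Our
main result is the following.

\bigskip\noindent
{\bf Theorem~\ref{ThmMain}.} {\it Let $[b],[b_1],\ldots,[b_s]\in B(G)$ satisfy
$[b_i]\le[b]$ for all $i$. Then there is a local $\CG$-shtuka over $X^\perf$
whose class is $[b_i]$ at $x_i$ and $[b]$ at every other point.}

\bigskip
By the specialization theorem these are all the functions that can occur. For
instance the perfection of $\BP^1$ carries a $p$-divisible group of height two
with exactly one supersingular fiber. The theorem rests on a local-global
principle (Theorem~\ref{ThmLocalGlobal}). For $\GL_n$ it says that one may
prescribe the whole isocrystal near each $x_i$, up to a tamely ramified base
change (Theorem~\ref{ThmTame}).

In Chapter~\ref{ChaptBT} we turn to Barsotti-Tate groups. A truncated
Barsotti-Tate group is of finite presentation, so here we also obtain statements
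which do not mention perfect schemes.

\bigskip\noindent
{\bf Corollary~\ref{CorRational}.} {\it Finitely many truncated Barsotti-Tate
groups over $k$ of the same level, height and dimension are always fibers of one
truncated Barsotti-Tate group over $\BP^1_k$.}

\bigskip
Thus the constancy of the Newton polygon of a $p$-divisible group over $\BP^1$
has no counterpart at any finite level. We also prove a version over complete
curves of Grothendieck's theorem \cite[Th\'eor\`eme 4.4]{Il} on the lifting of
truncated groups over complete local rings.

\bigskip\noindent
{\bf Theorem~\ref{ThmLift}.} {\it Every generically ordinary truncated
Barsotti-Tate group over $X^\perf$ is the truncation of a $p$-divisible group
over $X^\perf$.}

\bigskip
Let us describe the proof. Over a perfect field an isocrystal of class $[b]$ is
given by a Galois representation with values in the $\sigma$-centralizer of
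$b$. This is the familiar principle behind Igusa towers. Over an imperfect field
the slope filtration need not split, and the representation does not determine
the isocrystal. So a degeneration over a perfect disc is described away from the
origin by a representation of a local Galois group. After a finite base change
its image lies in a fixed pro-$p$ group. Such representations extend to the
fundamental group of $X\smallsetminus\{x_1,\ldots,x_s\}$. This fact goes back
to Harbater~\cite{Ha80,Ha00} and to Katz and Gabber~\cite{Ka86}, and we include
a proof. We twist a constant local shtuka by the global representation. Then we
modify the lattices over the discs, using the properness of the affine
Grassmannian, until they can be glued to this twist.

For $\GL_n$ the degenerations over the disc are explicit. For general $G$ we
obtain them from a theorem of He. The results which we quote on $B(G)$ and on
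affine Grassmannians are stated in the appendix. We do not settle the problem
for bases of dimension at least two; see Remark~\ref{RemHigher}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Patching of Local Shtukas}

In this chapter we construct local shtukas in two ways, by gluing and by
twisting, and we compare the two constructions over a punctured disc.

\subsection{Notation}

Throughout the article we denote by

\medskip\noindent
\begin{tabular}{@{}lp{0.8\textwidth}}
$E$ & a non-archimedean local field, with ring of integers $\CO_E$, uniformizer
$\pi$ and residue field $\BF_q$ of characteristic $p$,\\[1mm]
$k$ & an algebraically closed field containing $\BF_q$,\\[1mm]
$G$ & a connected reductive group over $E$ which splits over a tamely ramified
extension,\\[1mm]
$\CG$ & a parahoric model of $G$ over $\CO_E$, for example $\GL_n$,\\[1mm]
$R$ & the perfect valuation ring $\bigcup_a k[[t^{1/p^a}]]$, which is strictly
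henselian,\\[1mm]
$K,\ \ol K$ & the fraction field of $R$ and an algebraic closure of it.
\end{tabular}

\medskip\noindent
The tameness of $G$ is only assumed in order to quote the results in the
appendix.

For a perfect $k$-algebra $A$ we let $\BW(A)$ be the $\pi$-adically complete
flat $\CO_E$-algebra with $\BW(A)/\pi=A$. It is the ring of Witt vectors if
$E=\BQ_p$ and it is $A[[\pi]]$ if $E=\BF_q((\pi))$. Its elements have unique
Teichm\"uller expansions $\sum_{j\ge0}[a_j]\pi^j$, and $\sigma$ is the
automorphism which raises all $a_j$ to the $q$-th power. We put
\[
\BW_n(A):=\BW(A)/\pi^n\qquad\text{and}\qquad\BL(A):=\BW(A)[\tfrac1\pi]\,.
\]

We fix a smooth connected projective curve $X$ over $k$ and a non-empty finite
set $Z=\{x_1,\ldots,x_s\}$ of closed points. The complement
$U:=X\smallsetminus Z$ is affine. Let $R_i$ be the perfection of the complete
local ring of $X$ at $x_i$ and let $K_i$ be its fraction field. A uniformizer
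$t_i$ at $x_i$ identifies $R_i$ with $R$. Choose a universal pro-finite \'etale
covering of $U^\perf$ and a lift to it of each geometric point $\Spec\ol K_i$.
This gives homomorphisms
\[
\Pi_i:=\Gal(\ol K_i/K_i)\;\longrightarrow\;\Pi:=\pi_1(U^\perf)\,.
\]
We write $\rho|\Pi_i$ for the composition with a homomorphism $\rho$ on $\Pi$.
Perfection does not change \'etale sites. So $\Pi=\pi_1(U)$, and $\Pi_i$ is the
absolute Galois group of $k((t_i))$.

\subsection{Local Shtukas}

Let $S$ be a quasi-compact perfect $k$-scheme. By a finite locally free
$\BW(\CO_S)$-module we mean a compatible system of finite locally free
$\BW_n(\CO_S)$-modules. Over $\Spec A$ this is the same as a finite projective
$\BW(A)$-module. Local shtukas over $S$ were defined in the introduction. Their
morphisms are the module homomorphisms which commute with $F$. They form a
tensor category, and we call a sequence exact if the underlying sequence of
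modules is exact.

\begin{definition}
Let $\Rep\CG$ be the category of representations of $\CG$ on finite free
$\CO_E$-modules. A \emph{local $\CG$-shtuka} over $S$ is an exact
$\CO_E$-linear tensor functor from $\Rep\CG$ to the category of local shtukas
over $S$. An \emph{isogeny} is an isomorphism after inverting $\pi$.
\end{definition}

An element $\beta\in G(\BL(A))$ defines the local $\CG$-shtuka
\[
M_\beta:\ \Lambda\longmapsto\bigl(\Lambda\otimes_{\CO_E}\BW(A),\,\beta\sigma\bigr)
\]
over $\Spec A$. If $\beta'=g^{-1}\beta\sigma(g)$ with $g\in G(\BL(A))$, then $g$
is an isogeny $M_{\beta'}\to M_\beta$. It is an isomorphism if
$g\in\CG(\BW(A))$. Over an algebraically closed field every local $\CG$-shtuka
is of the form $M_\beta$, because the underlying functor is a torsor under the
smooth group $\CG$; see \cite[Theorem 19.5.1]{SW}. The $\sigma$-conjugacy class
$[\beta]\in B(G)$ is called its \emph{class}. In this way a local $\CG$-shtuka
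has a class at every point of $S$. For $\CG=\GL_n$ we evaluate on the standard
representation, and the class is the Newton polygon.

\subsection{Formal Gluing}

A \emph{gluing datum} consists of a local shtuka $M_U$ over $U^\perf$, local
shtukas $M_i$ over $R_i$, and isomorphisms between the pullbacks of $M_U$ and
$M_i$ to $K_i$ for $i=1,\ldots,s$.

\begin{proposition}\label{PropGlue}
Restriction is a tensor equivalence from the category of local shtukas over
$X^\perf$ to the category of gluing data. It preserves and reflects exactness.
Consequently local $\CG$-shtukas can be glued in the same way. The analogous
statement holds for finite locally free group schemes.
\end{proposition}

\begin{proof}
We use formal gluing of modules \cite[Tag 05ES]{St}. It says that if
$B\to B'$ is flat, $f\in B$ and $B/f\isoto B'/f$, then $B$-modules are
equivalent to triples consisting of a $B[\frac1f]$-module, a $B'$-module and an
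isomorphism between their base changes to $B'[\frac1f]$. In this situation
$B\to B[\frac1f]\times B'$ is faithfully flat. So finite projectivity and
exactness can be tested on the triples.

The proposition is local on $X$. We may therefore replace $X$ by an affine open
subset $\Spec A_0$ which meets $Z$ in a single point, whose maximal ideal is
generated by an element $t$. Let $A$ be the perfection of $A_0$. The map
$A\to R$ is a filtered colimit of copies of the flat map $A_0\to k[[t]]$, hence
it is flat. It induces an isomorphism $A/t\isoto R/t$, because
$A_0/t^{p^a}=k[[t]]/t^{p^a}$ for all $a$.

Put $B=\BW_n(A)$, $B'=\BW_n(R)$ and $f=[t]$. Both rings are flat over
$\CO_E/\pi^n$, so $B\to B'$ is flat by the local criterion for the nilpotent
ideal $(\pi)$. The graded pieces of their $\pi$-adic filtrations are copies of
$A$ and of $R$, on which $f$ acts as the non-zero-divisor $t$. By induction on
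$n$ we obtain
\[
B/f\isoto B'/f\,,\qquad B[\tfrac1f]=\BW_n(A[\tfrac1t])\,,\qquad
B'[\tfrac1f]=\BW_n(K)\,.
\]
Thus finite locally free $\BW_n(\CO)$-modules and their morphisms can be glued,
compatibly with $n$, with tensor products and with $\sigma^*$. Given a gluing
datum, choose $e$ such that $\pi^eF$ and $\pi^eF^{-1}$ are integral on each of
its finitely many pieces. These maps glue, and both of their compositions equal
$\pi^{2e}$. This proves the assertion for local shtukas. It passes to local
$\CG$-shtukas by composition of functors. For group schemes apply the case
$n=1$ to their Hopf algebras.
\end{proof}

\subsection{Twists and Monodromy}\label{SectTwists}

Fix $b\in G(\BL(k))$ and put
\[
J_b:=\{\,g\in G(\BL(k)):\ g^{-1}b\,\sigma(g)=b\,\}\qquad\text{and}\qquad
\Gamma_b:=J_b\cap\CG(\BW(k))\,.
\]
The group $J_b$ is locally compact for the $\pi$-adic topology by
Theorem~\ref{ThmKottwitz}(c), and $\Gamma_b$ is a compact open subgroup. The
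kernel of $\Gamma_b\to\CG(k)$ is an open pro-$p$ subgroup.

Let $\Spec A$ be $U^\perf$ or the spectrum of a perfect field over $k$. Let
$\Spec\wt A$ be its universal covering, with group $\Delta$, and let
$\rho:\Delta\to\Gamma_b$ be a continuous homomorphism. For
$\Lambda\in\Rep\CG$ we let $\gamma\in\Delta$ act on $\Lambda\otimes\BW(\wt A)$
by $v\mapsto\rho(\gamma)\gamma(v)$. This action commutes with $b\sigma$. We
define the \emph{twist} of $M_b$ by $\rho$ as
\[
M_{b,\rho}:\ \Lambda\longmapsto
\Bigl(\bigl(\Lambda\otimes\BW(\wt A)\bigr)^\Delta,\ b\sigma\Bigr)\,.
\]
Modulo $\pi^n$ the homomorphism $\rho$ factors through the group of a finite
Galois covering $A\to A'$, and $\BW_n(A)\to\BW_n(A')$ is finite \'etale with the
same group. By Galois descent for each $n$ we see that $M_{b,\rho}$ is a local
$\CG$-shtuka over $\Spec A$ whose pullback to $\wt A$ is $M_b$. In particular
all its geometric fibers are isomorphic to $M_b$. The pullback of a twist over
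$U^\perf$ to $K_i$ is the twist by $\rho|\Pi_i$.

Now let $\beta\in G(\BL(R))$ have class $[b]$ at the generic point. Choose
\begin{equation}\label{EqTriv}
h\in G(\BL(\ol K))\qquad\text{with}\qquad h^{-1}\beta\,\sigma(h)=b\,.
\end{equation}
For $\gamma\in\Gal(\ol K/K)$ the element $\gamma(h)$ satisfies the same
equation. Therefore
\[
\rho_h(\gamma):=h^{-1}\gamma(h)
\]
$\sigma$-centralizes $b$, and so lies in $J_b$ by Theorem~\ref{ThmKottwitz}(c).
Since the Galois group acts trivially on $J_b$, the map $\rho_h$ is a
homomorphism. It is continuous, because any finitely many Teichm\"uller
coefficients of the matrix entries of $h$ in a faithful representation lie in a
finite extension of $K$. We call $\rho_h$ the \emph{monodromy} of the pair
$(\beta,h)$. For $j\in J_b$ we have $\rho_{hj}=j^{-1}\rho_h\,j$.

\begin{proposition}\label{PropLattice}
Assume that $\rho_h$ takes values in $\Gamma_b$. Then there is a
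$g\in G(\BL(R))$ such that $g^{-1}h\in\CG(\BW(\ol K))$. For any such $g$ and
$\beta':=g^{-1}\beta\sigma(g)$, the pullback of $M_{\beta'}$ to $K$ is
isomorphic to $M_{b,\rho_h}$.
\end{proposition}

\begin{proof}
Consider the affine Grassmannian $\Gr$ of $\CG$ from Theorem~\ref{ThmGr}. Since
$\gamma(h)=h\rho_h(\gamma)$, the image of $h$ in $\Gr(\ol K)$ is Galois
invariant. So it lies in $\Gr(K)$. By the valuative criterion of properness it
extends to a point of $\Gr(R)$. As $R$ is strictly henselian, this point is
represented by some $g\in G(\BL(R))$. Then $h':=g^{-1}h$ lies in
$\CG(\BW(\ol K))$.

The element $h'$ is an isomorphism $M_b\to M_{\beta'}$ over $\ol K$. Since $g$
is Galois invariant, we have $\gamma(h'v)=h'\rho_h(\gamma)\gamma(v)$ for all
$v\in\Lambda\otimes\BW(\ol K)$. Hence $h'$ maps the invariants of the twisted
action isomorphically onto the invariants $\Lambda\otimes\BW(K)$ of the usual
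action.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Converse of the Specialization Theorem}

In this chapter we first extend local monodromy representations to $\Pi$. We
deduce the local-global principle, and then we construct the local data to which
it is applied.

\subsection{Representations with Prescribed Ramification}

The results of this section are not new; compare \cite{Ha80}, \cite[\S2]{Ka86}
and \cite{Ha00}. We prove them in the form we need.

\begin{lemma}\label{LemmaCohom}
Let $V$ be a finite dimensional $\BF_p$-vector space with a continuous action of
$\Pi$. Then $H^2(\Pi,V)=0$, and the restriction map
$H^1(\Pi,V)\to\bigoplus_iH^1(\Pi_i,V)$ is surjective.
\end{lemma}

\begin{proof}
View $V$ as an \'etale sheaf on $U$. The vector bundle
$\CV:=V\otimes_{\BF_p}\CO_U$ has the $p$-linear endomorphism
$\phi(v\otimes a)=v\otimes a^p$, and the sequence
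\[
0\longrightarrow V\longrightarrow\CV\xrightarrow{\;\phi-1\;}\CV\longrightarrow0
\]
is exact for the \'etale topology. Since $U$ is affine we get
$H^2_{\text{\'et}}(U,V)=0$. The group $H^2(\Pi,V)$ injects into this one, so it
vanishes. With $\CV_i:=\CV\otimes k((t_i))$ we also get
\[
H^1(\Pi,V)=\CV(U)/(\phi-1)\qquad\text{and}\qquad H^1(\Pi_i,V)=\CV_i/(\phi-1)\,.
\]

Extend $\CV$ to a vector bundle $\CL$ on $X$ and let $\wh\CL_i\subset\CV_i$ be
its completed stalks. There is a $c$ with
$\phi(\wh\CL_i)\subset t_i^{-c}\wh\CL_i$ for all $i$. After replacing $\CL$ by
$\CL(-mZ)$ with $(p-1)m>c$ we have $\phi(\wh\CL_i)\subset t_i\wh\CL_i$. Then
$\phi$ is topologically nilpotent on $\wh\CL_i$, and $\phi-1$ is bijective on
it. Now take the cokernels of $\phi-1$ in the exact sequence
\[
\CV(U)\oplus\bigoplus_i\wh\CL_i\longrightarrow\bigoplus_i\CV_i
\longrightarrow H^1(X,\CL)\longrightarrow0\,.
\]
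This identifies the cokernel of the restriction map with $H^1(X,\CL)/(\phi-1)$.
The $k$-vector space $H^1(X,\CL)$ has finite dimension and $\phi$ is $p$-linear
on it. So $\phi-1$ is an \'etale endomorphism of a vector group. It is
surjective because $k$ is algebraically closed.
\end{proof}

\begin{proposition}\label{PropExtend}
Let $\Gamma$ be a second countable profinite group and let $N$ be a closed
normal pro-$p$ subgroup. Let $\bar\rho:\Pi\to\Gamma/N$ be a continuous
homomorphism, and let $\rho_i:\Pi_i\to\Gamma$ be continuous lifts of
$\bar\rho|\Pi_i$. Then there are a continuous lift $\rho:\Pi\to\Gamma$ of
$\bar\rho$ and elements $n_i\in N$ with $\rho|\Pi_i=n_i^{-1}\rho_i\,n_i$ for all
$i$.
\end{proposition}

\begin{proof}
Intersect $N$ with a cofinal chain of open normal subgroups of $\Gamma$ and
refine the result by Frattini series. This gives a chain
$N=N_0\supset N_1\supset\ldots$ of normal subgroups of $\Gamma$ with trivial
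intersection, in which $N_{j+1}$ is open in $N_j$ and $V_j:=N_j/N_{j+1}$ is
elementary abelian.

Suppose that we have a lift $\rho^{(j)}:\Pi\to\Gamma/N_j$ of $\bar\rho$ with
$\rho^{(j)}|\Pi_i=\rho_i\bmod N_j$ for all $i$. For $j=0$ this is the
hypothesis. The group $\Pi$ acts on $V_j$ by conjugation through $\rho^{(j)}$.
Since $H^2(\Pi,V_j)=0$, there is a lift $\rho'$ of $\rho^{(j)}$ to
$\Gamma/N_{j+1}$. We have $\rho_i\bmod N_{j+1}=c_i\cdot(\rho'|\Pi_i)$ for
cocycles $c_i:\Pi_i\to V_j$. By Lemma~\ref{LemmaCohom} there is a cocycle
$c:\Pi\to V_j$ whose restrictions are cohomologous to the $c_i$. Put
$\rho^{(j+1)}:=c\cdot\rho'$. Its restriction to $\Pi_i$ is conjugate to
$\rho_i\bmod N_{j+1}$ under $V_j$. After conjugating each $\rho_i$ by an element
of $N_j$ we can therefore continue with $j+1$.

We let $\rho$ be the limit of the $\rho^{(j)}$. For each $i$ the product of the
conjugating elements converges to the required element $n_i\in N$.
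\end{proof}

\subsection{A Local-Global Principle}

\begin{theorem}\label{ThmLocalGlobal}
Let $b\in G(\BL(k))$ and let $\Gamma\subset\Gamma_b$ be a closed pro-$p$
subgroup. For $i=1,\ldots,s$ let $(\beta_i,h_i)$ be a pair over $R_i$ as in
\eqref{EqTriv} whose monodromy takes values in $\Gamma$. Then there is a local
$\CG$-shtuka $M$ over $X^\perf$ with the following properties.
\begin{enumerate}
\item All geometric fibers of $M$ over $U$ are isomorphic to $M_b$.
\item The pullback of $M$ to $R_i$ is isogenous to $M_{\beta_i}$.
\item If $h_i\in\CG(\BW(\ol K_i))$, this pullback is isomorphic to
$M_{\beta_i}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{PropExtend} with $N=\Gamma$ gives $\rho:\Pi\to\Gamma$ and
$n_i\in\Gamma$ with $\rho|\Pi_i=n_i^{-1}\rho_{h_i}n_i$. Replace $h_i$ by
$h_in_i$. This does not affect the hypothesis of (c), and now
$\rho|\Pi_i=\rho_{h_i}$. Proposition~\ref{PropLattice} gives elements
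$\beta_i'=g_i^{-1}\beta_i\sigma(g_i)$ together with isomorphisms between
$M_{\beta_i'}$ and $M_{b,\rho}$ over $K_i$. In case (c) we take $g_i=1$. By
Proposition~\ref{PropGlue} the twist $M_{b,\rho}$ over $U^\perf$ and the
$M_{\beta_i'}$ glue to the required $M$.
\end{proof}

\begin{remark}\label{RemShrink}
The hypothesis on the monodromy can always be achieved by a finite base change
of the discs. Indeed, let $(\beta,h)$ be any pair over $R$ as in \eqref{EqTriv}
and let $\Gamma\subset\Gamma_b$ be an open pro-$p$ subgroup. The open subgroup
$\rho_h^{-1}(\Gamma)$ corresponds to a finite separable extension of $k((t))$,
which has the form $k((t'))$. Over the perfection $R'$ of $k[[t']]$ the
monodromy of $(\beta,h)$ takes values in $\Gamma$. The $k$-algebra $R'$ is
isomorphic to each $R_i$, and the special fiber of $M_\beta$ has not changed.
\end{remark}

For $\GL_n$ a tamely ramified base change is enough.

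\begin{theorem}\label{ThmTame}
Let $M_1,\ldots,M_s$ be local shtukas over $R$ with the same generic Newton
polygon $\nu$. Then there are an integer $m\ge1$ prime to $p$ and a local shtuka
$M$ over $X^\perf$ with Newton polygon $\nu$ at all points of $U$, such that the
pullback of $M$ to $R_i$ is isogenous to the base change of $M_i$ along
$R\to R_i$, $t\mapsto t_i^m$.
\end{theorem}

\begin{proof}
Let $D$ be the isocrystal over $k$ with Newton polygon $\nu$. By the
Dieudonn\'e-Manin classification its automorphism group is a product
$\prod_\lambda\GL_{r_\lambda}(D_\lambda)$, where the $D_\lambda$ are central
division algebras over $E$. Every compact subgroup is conjugate to a subgroup of
$\Gamma_0:=\prod_\lambda\GL_{r_\lambda}(\CO_{D_\lambda})$. Choose a
$\Gamma_0$-stable lattice in $D$ and let $b$ be the matrix of Frobenius in a
basis of this lattice. Then $\Gamma_0\subset\Gamma_b$. Let $\Gamma$ be a Sylow
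pro-$p$ subgroup of $\Gamma_0$.

Since $\BW(R)$ is local we can write $M_i=M_{\beta_i}$. Choose $h_i$ as in
\eqref{EqTriv} such that the image $P_i$ of the monodromy lies in $\Gamma_0$.
The quotient of $P_i$ by the image of the wild inertia group has order prime to
$p$ and has an open pro-$p$ subgroup. Hence it is finite. Let $m$ be the product
of the orders of these quotients. Over $K(t^{1/m})$ each monodromy has pro-$p$
image. By Sylow's theorem we may multiply $h_i$ by an element of $\Gamma_0$ so
that this image lies in $\Gamma$. Now apply Theorem~\ref{ThmLocalGlobal}.
\end{proof}

\subsection{Degenerations over the Disc}

The following is a form of the known local converse of the specialization
theorem.

\begin{proposition}\label{PropDisc}
Let $[b']\le[b]$ in $B(G)$. Then there is a $\beta\in G(\BL(R))$ with class
$[b']$ at the closed point and class $[b]$ at the generic point.
\end{proposition}

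\begin{proof}
We first give a direct argument for $G=\GL_n$. Let $\nu'\ge\nu$ be the Newton
polygons of $b'$ and $b$, viewed as convex functions on $[0,n]$. Put
\[
a_j:=\pi^{\lceil\nu'(j)\rceil}+[t]\,\pi^{\lceil\nu(j)\rceil}
\qquad\text{for }j=1,\ldots,n\,.
\]
The element $a_n=\pi^{\nu(n)}(1+[t])$ is a unit of $\BL(R)$. Let $\beta$ be the
companion matrix of $F^n+a_1F^{n-1}+\ldots+a_n$. Over a perfect field the Newton
polygon of such a cyclic isocrystal is the lower convex hull of $(0,0)$ and the
points $(j,{\rm ord}_\pi\,a_j)$; see \cite[Chapter IV]{De}, whose argument
applies to any $E$. The order of $a_j$ is $\lceil\nu'(j)\rceil$ at the closed
point and $\lceil\nu(j)\rceil$ at the generic point. Since the vertices of
$\nu'$ and $\nu$ are lattice points, the two hulls are $\nu'$ and $\nu$.

For general $G$ we use the notation of the appendix. Let $w\in\wt W$ be
$\sigma$-straight, let $\Omega\supset k$ be algebraically closed and put
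$I=\CI(\BW(\Omega))$. We claim that every $y\in I\dot wI$ has class $[\dot w]$.
Because the lengths add up, we have for all $m\ge1$
\[
y\,\sigma(y)\cdots\sigma^{m-1}(y)\ \in\
I\,\dot w\,\sigma(\dot w)\cdots\sigma^{m-1}(\dot w)\,I\,.
\]
So $(y\sigma)^m$ and $(\dot w\sigma)^m$ have the same elementary divisors on
every $\Lambda\in\Rep\CI$. The slopes of an isocrystal are the limits of the
orders of the elementary divisors of the $m$-th iterate, divided by $m$
\cite[Corollary 1.4.4]{Ka79}. Every representation of $G$ contains an
$\CI$-stable lattice. Hence $y$ and $\dot w$ have the same slopes on all
representations of $G$. They also have the same Kottwitz invariant, and the
claim follows from Theorem~\ref{ThmKottwitz}(b).

By Theorem~\ref{ThmHe} there are $\sigma$-straight elements $w'\le w$ with
$\dot w'\in[b']$ and $\dot w\in[b]$. By Theorem~\ref{ThmGr} the closure of the
Iwahori orbit of $\dot w$ is the perfection of an irreducible projective
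variety, and it contains $\dot w'$. So it has an $R$-valued point which sends
the closed point to $\dot w'$ and the generic point into the open orbit. Since
$R$ is strictly henselian, this point is represented by some
$\beta\in G(\BL(R))$. The claim, applied to $w'$ over $k$ and to $w$ over
$\ol K$, shows that $\beta$ has the required classes.
\end{proof}

\subsection{Prescribing the Newton Polygons}

\begin{theorem}\label{ThmMain}
Let $b\in G(\BL(k))$ and let $[b_1],\ldots,[b_s]\in B(G)$ satisfy
$[b_i]\le[b]$. Then there is a local $\CG$-shtuka over $X^\perf$ whose class at
$x_i$ is $[b_i]$, and whose geometric fibers at all other points of $X$ are
isomorphic to $M_b$.
\end{theorem}

\begin{proof}
Fix an open pro-$p$ subgroup $\Gamma\subset\Gamma_b$. By
Proposition~\ref{PropDisc} there are elements $\beta_i\in G(\BL(R))$ with
special class $[b_i]$ and generic class $[b]$. By Remark~\ref{RemShrink} we may
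assume that $\beta_i$ is defined over $R_i$ and has monodromy in $\Gamma$. The
local $\CG$-shtuka of Theorem~\ref{ThmLocalGlobal} has the required fibers over
$U$. Its class at $x_i$ is $[b_i]$, because isogenies preserve classes.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Barsotti-Tate Groups}\label{ChaptBT}

In this chapter $E=\BQ_p$. We abbreviate ``truncated Barsotti-Tate group of
level $n$'' to $BT_n$, where $n\ge1$. We use the following two theorems.

\begin{itemize}
\item (Gabber, Lau \cite[Theorem D]{Lau}.) Over a perfect scheme, the
contravariant Dieudonn\'e functor is an anti-equivalence, compatible with base
change, between $p$-divisible groups and local shtukas $M$ with
$pM\subset F(\sigma^*M)\subset M$.
\item (Grothendieck \cite[Th\'eor\`eme 4.4]{Il}.) Over a complete noetherian
local ring with perfect residue field of characteristic $p$, every $BT_n$ is the
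$p^n$-torsion of a $p$-divisible group.
\end{itemize}

By the first of them Proposition~\ref{PropGlue} also holds for $p$-divisible
groups. Put
\[
H^{c,d}:=(\BQ_p/\BZ_p)^c\times\mu_{p^\infty}^d\,.
\]
A $p$-divisible group or a $BT_n$ over an algebraically closed field is called
\emph{ordinary} if it is isomorphic to some $H^{c,d}$ or $H^{c,d}[p^n]$,
respectively.

\subsection{Families with Prescribed Fibers}

\begin{theorem}\label{ThmPDiv}
\begin{enumerate}
\item Let $\nu,\nu_1,\ldots,\nu_s$ be Newton polygons with the same endpoints
and with slopes in $[0,1]$, such that each $\nu_i$ lies on or above $\nu$. Then
there is a $p$-divisible group over $X^\perf$ with Newton polygon $\nu_i$ at
$x_i$ and $\nu$ at all other points.
\item Let $H_1,\ldots,H_s$ be $p$-divisible groups over $k$ of height $c+d$ and
dimension $d$. Then there is a $p$-divisible group over $X^\perf$ whose fiber at
$x_i$ is isomorphic to $H_i$ and whose other geometric fibers are ordinary.
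\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $M_b$ be the Dieudonn\'e module of a $p$-divisible group over $k$ with
Newton polygon $\nu$, and let $M$ be the local shtuka from
Theorem~\ref{ThmMain}. The maps $F$ and $pF^{-1}$ are integral at the geometric
generic point. For a perfect domain $A$ contained in a perfect field $\Omega$,
the Teichm\"uller expansions show that $\BL(A)\cap\BW(\Omega)=\BW(A)$. So $F$
and $pF^{-1}$ are integral everywhere, and $M$ comes from a $p$-divisible group.

(b) Let $b=\diag(1,\ldots,1,p,\ldots,p)$ with $c$ entries $1$ and $d$ entries
$p$. Then $M_b$ is the Dieudonn\'e module of $H^{c,d}$. By the theorem on
elementary divisors the Dieudonn\'e module of $H_i$ is $M_{u_ib}$ for some
$u_i\in\GL_{c+d}(\BW(k))$. The matrix $u_i+[t]\cdot{\rm Id}$ is invertible over
the local ring $\BW(R)$. Put
\[
\beta_i:=(u_i+[t]\cdot{\rm Id})\,b\,.
\]
Then $M_{\beta_i}$ is the Dieudonn\'e module of a $p$-divisible group over $R$
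with special fiber $H_i$. Modulo $p$ the last $d$ columns of $\beta_i$ vanish.
The determinant of its upper left $c\times c$ block is a monic polynomial in
$t$, so this block is invertible over $K$. Hence all iterates of $\beta_i\sigma$
have rank $c$ modulo $p$, and the generic slope $0$ has multiplicity $c$. The
remaining $d$ slopes are at most $1$ and have sum $d$, so they equal $1$. Thus
the geometric generic fiber is isomorphic to $H^{c,d}$. This means that $h_i$ in
\eqref{EqTriv} can be chosen in $\GL_{c+d}(\BW(\ol K))$. We conclude by
Remark~\ref{RemShrink} and Theorem~\ref{ThmLocalGlobal}(c). As in (a), the
resulting local shtuka comes from a $p$-divisible group.
\end{proof}

\begin{corollary}\label{CorRational}
Let $H_1,\ldots,H_s$ be $BT_n$'s over $k$ of the same height and dimension. Then
there is a $BT_n$ over $\BP^1_k$ which has all the $H_i$ among its fibers.
\end{corollary}

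\begin{proof}
Lift the $H_i$ to $p$-divisible groups over $k$, apply
Theorem~\ref{ThmPDiv}(b) with $X=\BP^1_k$, and take the $p^n$-torsion. The
$k$-scheme $(\BP^1_k)^\perf$ is the limit of copies of $\BP^1_k$ along the
$k$-morphism $x\mapsto x^p$. A $BT_n$ is of finite presentation, so it descends
to one of these copies.
\end{proof}

\subsection{Lifting over Complete Curves}

\begin{theorem}\label{ThmLift}
Let $H$ be a $BT_n$ over $X^\perf$ whose geometric generic fiber is ordinary.
Then there is a $p$-divisible group $\wt H$ over $X^\perf$ with
$\wt H[p^n]\cong H$.
\end{theorem}

\begin{proof}
Let $H^{c,d}[p^n]$ be the geometric generic fiber. Put
$\Gamma=\GL_c(\BZ_p)\times\GL_d(\BZ_p)$ and let $N\subset\Gamma$ be the kernel
of reduction modulo $p^n$. Over a connected reduced $k$-scheme there are no
non-zero homomorphisms between $\BZ/p^j$ and $\mu_{p^j}$ in either direction. So
over such a scheme the automorphism groups of $H^{c,d}$ and $H^{c,d}[p^n]$ are
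$\Gamma$ and $\Gamma/N$.

The function field of $X^\perf$ is perfect. Hence $H$ becomes isomorphic to
$H^{c,d}[p^n]$ over a finite separable extension of it. After enlarging $Z$ we
may assume that this happens over a finite \'etale covering of $U^\perf$. Fix a
trivialization $\tau$ of $H$ over the universal covering. It exhibits
$H|U^\perf$ as the twist of $H^{c,d}[p^n]$ by a homomorphism
$\bar\rho:\Pi\to\Gamma/N$.

The pullback of $H$ to $R_i$ is defined over $k[[t_i^{1/p^a}]]$ for some $a$. By
Grothendieck's theorem it is the $p^n$-torsion of a $p$-divisible group
$\wt H_i$ over $R_i$. The geometric generic fiber of $\wt H_i$ is isomorphic to
$H^{c,d}$, because its $p$-torsion is ordinary. Since $\Gamma\to\Gamma/N$ is
surjective, we can choose a trivialization $\tau_i$ of $\wt H_i$ over $\ol K_i$
which agrees with $\tau$ on the $p^n$-torsion. As $K_i$ is perfect, $\tau_i$
exhibits $\wt H_i|K_i$ as the twist of $H^{c,d}$ by a continuous lift
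$\rho_i:\Pi_i\to\Gamma$ of $\bar\rho|\Pi_i$.

Let $\rho:\Pi\to\Gamma$ and $n_i\in N$ be given by
Proposition~\ref{PropExtend}. Replace $\tau_i$ by $\tau_in_i$. This does not
change $\tau_i$ on the $p^n$-torsion, and now $\rho|\Pi_i=\rho_i$. So the twist
of $H^{c,d}$ by $\rho$ over $U^\perf$ and the $\wt H_i$ form a gluing datum,
whose $p^n$-torsion is the gluing datum of $H$. Proposition~\ref{PropGlue}
yields $\wt H$ and the isomorphism $\wt H[p^n]\cong H$.
\end{proof}

\begin{corollary}\label{CorLift}
Let $H$ be a $BT_n$ over $X$ whose geometric generic fiber is ordinary, and let
$m\ge n$. Then the pullback of $H$ under some power of the absolute Frobenius of
$X$ is the $p^n$-torsion of a $BT_m$ over $X$.
\end{corollary}

\begin{proof}
The scheme $X^\perf$ is the limit of copies of $X$ along the absolute Frobenius.
Let $\wt H$ be as in Theorem~\ref{ThmLift}. The group $\wt H[p^m]$ and the
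isomorphism of its $p^n$-torsion with $H$ descend to one of these copies.
\end{proof}

\subsection{Examples}

We end by comparing our results with what is known for isocrystals with a
connection.

\begin{example}\label{ExOnePoint}
Take $s=1$, let $\nu$ have slopes $(0,1)$ and let $\nu_1$ have slopes
$(\frac12,\frac12)$. Theorem~\ref{ThmPDiv} gives a $p$-divisible group of height
two over $X^\perf$ with exactly one supersingular fiber. If $X$ has genus $0$ or
$1$, no convergent $F$-isocrystal on $X$ has these Newton polygons
\cite{Ts,DA}.

For every $n$ its $p^n$-torsion descends to a $BT_n$ over $X$ with both ordinary
and supersingular fibers. By Corollary~\ref{CorLift} this $BT_n$ lifts to any
given finite level after a Frobenius pullback. In genus $0$ or $1$ none of its
Frobenius pullbacks lifts to a $p$-divisible group over $X$. So
Theorem~\ref{ThmLift} is false over $X$ itself.
\end{example}

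\begin{example}
Let $X$ have any genus. Theorem~\ref{ThmMain} gives an $F$-isocrystal of rank
two on $X^\perf$ with slopes $(1,1)$ at one point and $(0,2)$ at all others. By
Drinfeld and Kedlaya \cite[Theorem 1.1.5]{DK}, consecutive generic slopes of an
indecomposable convergent $F$-isocrystal on $X$ differ by at most $1$. So a
convergent $F$-isocrystal with generic slopes $(0,2)$ is a sum of two objects of
rank one, and its Newton polygon is constant. Hence the perfection of every
smooth projective curve carries $F$-isocrystals which do not come from the
curve.
\end{example}

\begin{remark}\label{RemHigher}
Let $Y$ be a connected projective variety with a non-constant morphism to a
smooth curve, for instance an abelian variety with an elliptic quotient. By
pulling back Example~\ref{ExOnePoint} we see that $Y^\perf$ carries an
$F$-isocrystal with non-constant Newton polygon. We do not know whether the same
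is true for $\BP^2$ or for a simple abelian surface.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\appendix
\section{Background on Loop Groups}

Let $\CI$ be an Iwahori model of $G$ over $\CO_E$ and let $\wt W$ be the
Iwahori-Weyl group of $G$ over $\BL(k)$. It carries a length function $\ell$,
the Bruhat order and an action of $\sigma$. We write $\dot w$ for a
representative of $w\in\wt W$.

\subsection{Affine Grassmannians}

The \emph{affine Grassmannian} $\Gr$ of $\CG$ is the \'etale sheaf associated
with the functor $A\mapsto G(\BL(A))/\CG(\BW(A))$ on perfect $k$-algebras.

\begin{theorem}[\cite{PR} in equal, \cite{Zhu,BS} in mixed characteristic]
\label{ThmGr}
The sheaf $\Gr$ is an increasing union of perfections of projective
$k$-schemes. For $\CG=\CI$ the Iwahori orbits on $\Gr$ are irreducible and
locally closed, and they are indexed by $\wt W$. The orbit of $\dot w'$ lies in
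the closure of the orbit of $\dot w$ if and only if $w'\le w$.
\end{theorem}

\subsection{The Set \texorpdfstring{$B(G)$}{B(G)}}

Let $B(G)$ be the set of $\sigma$-conjugacy classes in $G(\BL(k))$. A class
$[b]$ has a dominant Newton point $\nu_b$ and a Kottwitz invariant $\kappa(b)$.
The map $\kappa$ is a homomorphism which is trivial on parahoric subgroups. One
writes $[b']\le[b]$ if $\kappa(b')=\kappa(b)$ and $\nu_{b'}\le\nu_b$ in the
dominance order. For $\GL_n$ this means that the Newton polygon of $b'$ lies on
or above that of $b$ and has the same endpoints.

\begin{theorem}[{\cite{Ko}, \cite[\S\S1,2]{RR}, \cite[Chapter 1]{RZ}}]
\label{ThmKottwitz}
Let $\Omega\supset k$ be an algebraically closed field.
\begin{enumerate}
\item The set $B(G)$ maps bijectively to the set of $\sigma$-conjugacy classes
in $G(\BL(\Omega))$.
\item A class is determined by its Kottwitz invariant and its Newton point. The
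Newton point is determined by the slopes on all representations of $G$ over $E$.
\item For $b\in G(\BL(k))$ the $\sigma$-centralizer of $b$ in $G(\BL(\Omega))$
equals $J_b$. It is the group of $E$-valued points of a reductive group.
\end{enumerate}
\end{theorem}

These references treat $p$-adic fields. For local function fields see also
\cite{Ko14}. An element $w\in\wt W$ is called \emph{$\sigma$-straight} if
$\ell\bigl(w\,\sigma(w)\cdots\sigma^{m-1}(w)\bigr)=m\,\ell(w)$ for all $m\ge1$.

\begin{theorem}[He \cite{He14,He16}]\label{ThmHe}
If $[b']\le[b]$ in $B(G)$, then there are $\sigma$-straight elements $w'\le w$
of $\wt W$ with $\dot w'\in[b']$ and $\dot w\in[b]$.
\end{theorem}

\end{document}
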